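\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Rb}{\overline{\mathcal{R}}}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title[Racah algebra and centralizers]{Racah algebra and centralizers of $\mathfrak{su}(2)$:\\ a short proof and a counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cramp\'e, Poulain d'Andecy and Vinet proved that the Racah algebra maps onto the centralizer of $\su$ in any product of three irreducible representations. They conjectured generators for the kernel, and confirmed the conjecture when one spin is $\frac12$ and when the spins are all $1$ or all $\frac32$. We give a short proof of these results, which uses neither computer algebra nor the matrix elements of the Casimirs. The realizations of the Temperley--Lieb, Brauer and one-boundary Temperley--Lieb algebras as quotients of the Racah algebra follow. We also show that the conjecture fails for infinitely many triples of spins, including $(4,4,4)$.
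\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the known presentations of centralizers of $\su$ as quotients of the Racah algebra, and shows that these presentations do not extend to all spins.

Two kinds of algebras appear when three spins $j_1,j_2,j_3$ are coupled. The intermediate Casimirs satisfy the relations of the Racah algebra \cite{GZ}. The full centralizer is, for small spins, a diagram algebra: the Temperley--Lieb algebra \cite{TL} for three spins $\frac12$, and the Brauer algebra \cite{Brauer,LZ} for three spins $1$.

Cramp\'e, Poulain d'Andecy and Vinet \cite{CPV} linked the two. They proved that the Racah algebra maps onto the centralizer, using the explicit tridiagonal matrix of one Casimir in an eigenbasis of another \cite{Z91}. They conjectured that seven characteristic equations generate the kernel, and proved this when one spin is $\frac12$ and for $(1,1,1)$ and $(\frac32,\frac32,\frac32)$. Their method is to bound the dimension of the quotient case by case, and it relies on a computer for the last two triples. A $q$-analogue is studied in \cite{CVZ}. For three equal spins and generic $q$, a different presentation, which involves braid relations, is obtained in \cite{CPVZ}.

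Here surjectivity is reduced to the fact that a diagonal operator on binary forms of degree $n$ is scalar if $(u+v)^n$ is one of its eigenvectors. For injectivity, one criterion replaces the search for spanning sets: it suffices to exclude two types of irreducible modules, and this is done by comparing a few eigenvalues. The same point of view leads to the counterexample, which to our knowledge is new.

Several ingredients are borrowed. The splitting according to the total Casimir is used in \cite{CPV,CVZ}, and the sets $\cI_X\subset\cS_X$ below appear in \cite{CVZ}. The symmetric form of the Racah relations can be found in \cite{GVZ,HB}. Lemma \ref{lem:cyc} is the mechanism behind the universal modules of Huang and Bockting-Conrad \cite[Section 3]{HB}, and is related to Terwilliger's work on Leonard pairs \cite{Ter}; we include its proof. The main theorem is proved from the Clebsch--Gordan rule, the theorems of Schur and Burnside, and the relations of \cite{GZ}, which are needed to state it.

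Section \ref{sec:gen} states the main theorem and contains the arguments valid for all spins: surjectivity in Subsection \ref{sec:sur} and the criterion in Subsection \ref{sec:crit}. The criterion is applied in Section \ref{sec:half} when one spin is $\frac12$, and in Section \ref{sec:equal} to the two remaining triples. Each of these sections ends with the corresponding diagram algebras. Section \ref{sec:counter} gives the counterexample, and Section \ref{sec:concl} lists some open questions.

\section{Racah algebra and centralizer for three spins}\label{sec:gen}

\subsection{Representations and intermediate Casimirs}

All algebras are unital and defined over $\CC$. We write $[2j]$ for the spin-$j$ representation of $\su$ and set
\[
\theta_j=j(j+1),\qquad \cJ(j,j')=\{|j-j'|,\,|j-j'|+1,\dots,\,j+j'\}.
\]
Fix positive integers or half-integers $j_1,j_2,j_3$, and put $\alpha_a=\theta_{j_a}$ and $\cJ_{ab}=\cJ(j_a,j_b)$. Given an ordering $(a,b,c)$ of $1,2,3$, we call $(k,\ell)$ an \emph{edge} if $k\in\cJ_{ab}$ and $\ell\in\cJ(k,j_c)$. The values taken by $\ell$ form the set $\cJ_{123}$ of spins occurring in $[2j_1]\otimes[2j_2]\otimes[2j_3]$. We also need the set, without repetitions,
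\[
\cM_{abc}=\{\theta_\ell-\theta_k \mid (k,\ell)\text{ is an edge for }(a,b,c)\}.
\]

Let $L^1_a,L^2_a,L^3_a$ be the spin operators of the $a$-th factor, and let
\[
K_{ab}=\sum_{\mu=1}^3(L_a^\mu+L_b^\mu)^2,\qquad K_{123}=\sum_{\mu=1}^3(L_1^\mu+L_2^\mu+L_3^\mu)^2 .
\]
These Casimirs are self-adjoint for the usual Hermitian product, and satisfy
\begin{equation}\label{eq:sum}
K_{12}+K_{23}+K_{13}=K_{123}+\alpha_1+\alpha_2+\alpha_3 .
\end{equation}
They belong to the centralizer $\cC_{j_1j_2j_3}=\End_{\su}([2j_1]\otimes[2j_2]\otimes[2j_3])$.

For $\ell\in\cJ_{123}$, let $W_\ell$ be the space of lowest weight vectors of weight $-\ell$, and let $d_\ell$ be its dimension. By Schur's lemma,
\begin{equation}\label{eq:blocks}
\cC_{j_1j_2j_3}=\bigoplus_{\ell\in\cJ_{123}}\End(W_\ell).
\end{equation}
On $W_\ell$ we have $K_{123}=\theta_\ell$. By the Clebsch--Gordan rule, the eigenvalues of $K_{ab}$ on $W_\ell$ are simple, and they are the $\theta_k$ for which $(k,\ell)$ is an edge.

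\subsection{Quotiented Racah algebra and main theorem}

We write $\{X,Y\}=XY+YX$.

\begin{definition}[\cite{CPV}]
The quotiented Racah algebra $\Rb=\Rb(\alpha_1,\alpha_2,\alpha_3)$ has generators $A$, $B$ and a central generator $C$. Put
\[
\delta=C+\alpha_1+\alpha_2+\alpha_3,\qquad D=\delta-A-B,
\]
and attach to $A$, $B$, $D$ the orderings $(1,2,3)$, $(2,3,1)$, $(1,3,2)$ respectively. The defining relations are the Racah relations
\begin{align}
[A,[B,A]]&=-2A^2-2\{A,B\}+2\delta A+2(\alpha_1-\alpha_2)(\alpha_3-C),\label{eq:RA}\\
[B,[A,B]]&=-2B^2-2\{A,B\}+2\delta B+2(\alpha_1-C)(\alpha_3-\alpha_2),\label{eq:RB}
\end{align}
and the characteristic equations
\begin{equation}\label{eq:char}
\prod_{\ell\in\cJ_{123}}(C-\theta_\ell)=0,\qquad
\prod_{k\in\cJ_{ab}}(X-\theta_k)=0,\qquad
\prod_{m\in\cM_{abc}}(C-X-m)=0,
\end{equation}
where $X$ runs over $A,B,D$ and $(a,b,c)$ is the ordering attached to $X$.
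\end{definition}

Granovskii and Zhedanov \cite{GZ} showed that $(A,B,C)=(K_{12},K_{23},K_{123})$ satisfies \eqref{eq:RA} and \eqref{eq:RB}. With these values $D=K_{13}$ by \eqref{eq:sum}, and \eqref{eq:char} holds on every $W_\ell$. Hence there is a homomorphism
\[
\overline\phi:\Rb\to\cC_{j_1j_2j_3},\qquad (A,B,D,C)\mapsto(K_{12},K_{23},K_{13},K_{123}).
\]
Conjecture 2.1 of \cite{CPV} asserts that $\overline\phi$ is always an isomorphism. The following statement collects the surjectivity result of \cite{CPV} and all the cases of the conjecture established there.

\begin{thm}[\cite{CPV}]\label{th:main}
The map $\overline\phi$ is surjective for all $j_1,j_2,j_3$. It is an isomorphism if one of the spins equals $\frac12$, and also if $j_1=j_2=j_3\in\{1,\frac32\}$.
\end{thm}

Its three parts are proved as Proposition \ref{prop:sur}, Theorem \ref{th:half} and Theorem \ref{th:equal}.

The first equation in \eqref{eq:char} has simple roots. So $\Rb$ is the direct sum of the algebras $\cR_\ell=\Rb/(C-\theta_\ell)$ for $\ell\in\cJ_{123}$, and by \eqref{eq:blocks} the map $\overline\phi$ is the direct sum of maps
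\[
\phi_\ell:\cR_\ell\to\End(W_\ell).
\]
We may therefore fix $\ell$. In $\cR_\ell$ the element $\delta=A+B+D$ is a number, so any two of $A,B,D$ generate $\cR_\ell$. From now on, the word \emph{generator} refers to these three elements.

\subsection{Surjectivity}\label{sec:sur}

\begin{prop}\label{prop:sur}
The $\cR_\ell$-module $W_\ell$ is irreducible. Hence, by Burnside's theorem, every $\phi_\ell$ is surjective, and so is $\overline\phi$.
\end{prop}

\begin{proof}
Realize $[2j_a]$ on the polynomials in $x_a$ of degree at most $2j_a$, with the usual operators $L_a^-=\partial_a$, $L_a^3=x_a\partial_a-j_a$ and $L_a^+=2j_ax_a-x_a^2\partial_a$. Then
\begin{align*}
K_{ab}&=\alpha_a+\alpha_b+2L_a^3L_b^3+L_a^+L_b^-+L_a^-L_b^+\\
&=\theta_{j_a+j_b}+2(x_a-x_b)(j_a\partial_b-j_b\partial_a)-(x_a-x_b)^2\partial_a\partial_b .
\end{align*}
In particular, $K_{ab}$ preserves divisibility by any power of $x_a-x_b$.

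The space $W_\ell$ consists of the homogeneous polynomials of degree $N=j_1+j_2+j_3-\ell$ that are killed by $\partial_1+\partial_2+\partial_3$ and have degree at most $2j_c$ in each $x_c$. The first two conditions describe the forms of degree $N$ in $u=x_1-x_2$ and $v=x_2-x_3$. If such a form is written in the variables $x_a-x_b$ and $x_b-x_c$, one sees that its degree in $x_c$ is $N$ minus the multiplicity of the factor $x_a-x_b$. The three degree bounds thus amount to divisibility by a fixed product $g$ of powers of $u$, $v$ and $u+v$. Therefore
\[
W_\ell=g\cdot\{\text{forms of degree $n$ in $u,v$}\},\qquad n=d_\ell-1 .
\]

Let $T$ be the orthogonal projector of $W_\ell$ onto a submodule. It commutes with the self-adjoint operators $K_{12},K_{23},K_{13}$. Each of them has simple eigenvalues on $W_\ell$, so $T$ is a polynomial in each of them. Hence $T$ preserves divisibility by the powers of $u$, of $v$ and of $u+v$. By the first two properties, every $g\,u^rv^{n-r}$ is an eigenvector of $T$. By the third, so is
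\[
g\,(u+v)^n=\sum_{r=0}^n\binom nr\,g\,u^rv^{n-r}.
\]
No coefficient in this sum vanishes, so $T$ is scalar and the submodule is $0$ or $W_\ell$.
\end{proof}

\subsection{A criterion for injectivity}\label{sec:crit}

We first put the relations of $\cR_\ell$ in symmetric form. For every ordering $(X,Y,Z)$ of the generators,
\begin{equation}\label{eq:sym}
[X,[X,Y]]-\{X,Y-Z\}\in\CC .
\end{equation}
Indeed, $[A,B]=[B,D]=[D,A]$, so the cases $(A,B,D)$ and $(B,D,A)$ are given by \eqref{eq:RA} and \eqref{eq:RB}. The expressions for the three cyclic orderings add up to zero, which gives the case $(D,A,B)$. Exchanging $Y$ and $Z$ only changes the sign. Substituting $Z=\delta-X-Y$ in \eqref{eq:sym}, we get for any two distinct generators
\begin{equation}\label{eq:XY}
X^2Y-2XYX+YX^2-2XY-2YX\in\CC[X].
\end{equation}

For a generator $X$ with ordering $(a,b,c)$, define
\[
\cI_X=\{k\mid (k,\ell)\text{ is an edge}\}\ \subset\
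\cS_X=\{k\in\cJ_{ab}\mid\theta_\ell-\theta_k\in\cM_{abc}\},\qquad q_X=\max\cS_X .
\]
The set $\cI_X$ labels the eigenvalues of $X$ on $W_\ell$. Taking the greatest common divisor of the last two polynomials in \eqref{eq:char} gives $\prod_{k\in\cS_X}(X-\theta_k)=0$ in $\cR_\ell$. So $X$ is diagonalizable on every $\cR_\ell$-module, with eigenvalues labelled by a subset of $\cS_X$.

\begin{lem}\label{lem:cyc}
Let $X,Y$ be distinct generators, let $V$ be a non-zero $\cR_\ell$-module, and let $w$ be an eigenvector for the largest eigenvalue of $X$ on $V$. Then $\cR_\ell\,w=\CC[Y]\,w$. In particular, $\cR_\ell\,w$ is finite-dimensional and the eigenvalues of $Y$ on it are simple.
\end{lem}

\begin{proof}
Let $Xw=\theta_kw$. Since $\theta_{k+1}+\theta_{k-1}=2\theta_k+2$ and $\theta_{k+1}\theta_{k-1}=\theta_k^2-2\theta_k$, relation \eqref{eq:XY} applied to $w$ reads
\[
(X-\theta_{k+1})(X-\theta_{k-1})\,Yw\in\CC w .
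\]
The first factor is invertible on $V$, and its inverse preserves $\CC w$. So $XYw$ lies in $\CC[Y]w$, as does $Xw$. Relation \eqref{eq:XY} with $X$ and $Y$ exchanged gives
\[
XY^2\in\CC[Y]\,XY+\CC[Y]\,X+\CC[Y].
\]
By induction, $XY^rw\in\CC[Y]w$ for all $r\geq0$. Thus $\CC[Y]w$ is stable under $X$ and $Y$, which generate $\cR_\ell$. The last assertion holds because $Y$ is annihilated by a polynomial with simple roots.
\end{proof}

It follows that every non-zero module contains an irreducible one. It also follows that an irreducible module is finite-dimensional, and that all three generators have simple eigenvalues on it.

\begin{prop}\label{prop:crit}
Let $\cX$ be a set of generators such that $q_X\in\cI_X$ for all $X\in\cX$. Suppose that $\cR_\ell$ has no irreducible module of either of the following types:
\begin{itemize}
\item[(a)] for some $X\in\cX$, each of the two generators $Y\neq X$ has only eigenvalues $\theta_k$ with $k\in\cS_Y\setminus\cI_Y$;
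\item[(b)] no $X\in\cX$ has the eigenvalue $\theta_{q_X}$.
\end{itemize}
Then $\phi_\ell$ is an isomorphism.
\end{prop}

\begin{proof}
Both properties pass to submodules, so any module of type (a) or (b) is zero.

For $X\in\cX$, let $E_X\in\CC[X]$ be the spectral idempotent for the eigenvalue $\theta_{q_X}$. As $q_X\in\cI_X$, it fixes a non-zero vector $w\in W_\ell$. The module map $\cR_\ell E_X\to W_\ell$, $r\mapsto rw$, is onto by Proposition \ref{prop:sur}. Apply Lemma \ref{lem:cyc} to the vector $E_X$ of the left module $\cR_\ell$: each generator $Y\neq X$ has simple eigenvalues on $\cR_\ell E_X$. Those labelled by $\cI_Y$ occur in the quotient $W_\ell$, hence not in the kernel. The kernel is therefore of type (a), and $\cR_\ell E_X\cong W_\ell$.

The quotient of $\cR_\ell$ by the ideal $\sum_{X\in\cX}\cR_\ell E_X\cR_\ell$ is of type (b), so this ideal contains $1$. An element of $\ker\phi_\ell$ annihilates each $\cR_\ell E_X\cong W_\ell$ by left multiplication. It therefore annihilates $1$, and is zero.
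\end{proof}

\section{Quotiented Racah algebra with a spin $\frac12$ and Temperley--Lieb algebras}\label{sec:half}

Suppose that the spins are $\frac12$, $j$ and $j'$, in any order, with $j\geq j'$. Let $X$, $Y$, $Z$ be the generators corresponding to the pairs of spins $(j,\frac12)$, $(j',\frac12)$, $(j,j')$. Then $\cS_X\subset\{j\pm\frac12\}$ and $\cS_Y\subset\{j'\pm\frac12\}$. We claim that
\begin{equation}\label{eq:low}
\text{there is no non-zero module on which } X=\theta_{j-1/2}\text{ and }Y=\theta_{j'-1/2}.
\end{equation}
On such a module we would have $C-Z=X+Y-\theta_j-\theta_{j'}-\frac34=-(j+j'+\frac54)$. But the eigenvalues of $C-Z$ allowed by \eqref{eq:char} have the form $\theta_{k\pm1/2}-\theta_k\geq-(k+\frac14)$ with $k\leq j+j'$. This proves \eqref{eq:low}.

For $X$, the edges $(j+\frac12,\ell)$ have $j-j'+\frac12\leq\ell\leq j+j'+\frac12$, and the edges $(j-\frac12,\ell)$ have $|j-j'-\frac12|\leq\ell\leq j+j'-\frac12$. So $d_\ell=2$, except for the largest value of $\ell$ and, if $j>j'$, the smallest one.

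\begin{itemize}
\item Let $d_\ell=2$. Then $\cI_X=\cS_X$ and $\cI_Y=\cS_Y$. In Proposition \ref{prop:crit}, let $\cX$ consist of $X$ and $Y$. A module of type (a) would leave no eigenvalue for $X$ or for $Y$, and type (b) is excluded by \eqref{eq:low}.

\item Let $\ell=j+j'+\frac12$. Among all pairs in $\{j\pm\frac12\}\times\cJ_{123}$, the pair $(j-\frac12,\ell)$ is the only one that maximizes the difference of Casimir values $\theta_\ell-\theta_k$. It is not an edge, so $j-\frac12\notin\cS_X$ and $X$ is a number. The same argument applies to $Y$.

\item Let $j>j'$ and $\ell=j-j'-\frac12$. Now $(j+\frac12,\ell)$ is the only pair that minimizes this difference, and it is not an edge. So $X=\theta_{j-1/2}$, and $\cR_\ell=\CC[Y]$ is commutative. The eigenspaces of $Y$ in $\cR_\ell$ are then submodules, and \eqref{eq:low} forces $Y=\theta_{j'+1/2}$.
\end{itemize}
In the last two cases, where an eigenvalue of $X$ is discarded as in \cite{CPV}, we have $\dim\cR_\ell\leq1$. The surjection $\phi_\ell$ is then bijective. We have proved:

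\begin{thm}\label{th:half}
If one of the three spins equals $\frac12$, then $\overline\phi$ is an isomorphism.
\end{thm}

\subsection{Connections with the Temperley--Lieb algebras}\label{sec:TL}

The algebra $\mathrm{btl}(j)$ of \cite{CPV} is a specialization of the one-boundary Temperley--Lieb algebra \cite{MS}. It has generators $\sigma_0,\sigma_1$ and relations
\[
\sigma_0^2=\frac{2j+1}{2j}\,\sigma_0,\qquad\sigma_1^2=2\sigma_1,\qquad\sigma_1\sigma_0\sigma_1=\sigma_1 .
\]
The Temperley--Lieb algebra $TL_3(1)$ is the quotient of $\mathrm{btl}(\frac12)$ by $\sigma_0\sigma_1\sigma_0=\sigma_0$.

Note that whenever $j_2=j_3$, the centralizer is generated by $K_{12}$ and $K_{23}$ alone. Indeed, the flip of the last two factors is a polynomial in $K_{23}$, and it conjugates $K_{12}$ into $K_{13}$. Then \eqref{eq:sum} yields $K_{123}$, and Proposition \ref{prop:sur} applies.

\begin{coro}
The assignment $\sigma_0\mapsto(\theta_{j+1/2}-A)/(2j)$, $\sigma_1\mapsto2-B$ defines isomorphisms $\mathrm{btl}(j)\cong\Rb(\theta_j,\frac34,\frac34)$ for $j\geq1$, and $TL_3(1)\cong\Rb(\frac34,\frac34,\frac34)$ for $j=\frac12$.
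\end{coro}

\begin{proof}
By Theorem \ref{th:half} we may work in the centralizer. The quadratic relations follow from the spectra of $K_{12}$ and $K_{23}$. The image of $\sigma_1$ is $2P$, where $P$ projects the last two factors onto spin $0$. Since $PL_2^\mu P=0$, we have $PK_{12}P=(\theta_j+\frac34)P=(\theta_{j+1/2}-j)P$. This is the relation $\sigma_1\sigma_0\sigma_1=\sigma_1$. For $j=\frac12$, exchanging the first and third factors gives $\sigma_0\sigma_1\sigma_0=\sigma_0$.

We thus obtain surjective homomorphisms. The words $1,\sigma_0,\sigma_1,\sigma_0\sigma_1,\sigma_1\sigma_0,\sigma_0\sigma_1\sigma_0$ span $\mathrm{btl}(j)$, and the first five span $TL_3(1)$. The centralizers have dimensions $1+4+1$ and $4+1$ respectively, so both maps are bijective.
\end{proof}

\section{Quotiented Racah algebra for equal spins $1$ or $\frac32$ and Brauer algebra}\label{sec:equal}

Let $j_1=j_2=j_3=j\in\{1,\frac32\}$. The three generators then share the same $\cM$, $\cI$, $\cS$ and $q$. The left table lists $\theta_\ell-\theta_k$ for $j=1$, and the right one lists $4(\theta_\ell-\theta_k)$ for $j=\frac32$. The edges, which give $\cM$, are in bold.
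\[
\begin{array}{c|rrrr}
k\backslash\ell&0&1&2&3\\ \hline
0&0&\mathbf{2}&6&12\\
1&\mathbf{-2}&\mathbf{0}&\mathbf{4}&10\\
2&-6&\mathbf{-4}&\mathbf{0}&\mathbf{6}
\end{array}
\qquad\qquad
\begin{array}{c|rrrrr}
k\backslash\ell&1/2&3/2&5/2&7/2&9/2\\ \hline
0&3&\mathbf{15}&35&63&99\\
1&\mathbf{-5}&\mathbf{7}&\mathbf{27}&55&91\\
2&\mathbf{-21}&\mathbf{-9}&\mathbf{11}&\mathbf{39}&75\\
3&-45&\mathbf{-33}&\mathbf{-13}&\mathbf{15}&\mathbf{51}
\end{array}
\]
Outside the row $k=0$, no plain entry equals a bold entry of its table. Hence $\cS\subset\cI\cup\{0\}$, and $q=\max\cI=\min(2j,j+\ell)$. We apply Proposition \ref{prop:crit} with $\cX=\{A,B,D\}$.

On a module of type (a), two generators vanish, so the third one is $X=\delta=\theta_\ell+3\theta_j$. Then $C-X=-3\theta_j$, which is $-6$ for $j=1$ and $-\frac{45}4$ for $j=\frac32$. This number is not in $\cM$, so the module is zero.

Let $V$ be an irreducible module of type (b). Taking the trace of $A+B+D=\delta$ shows that $\delta$ is the sum of the mean eigenvalues of the three generators. Hence $\delta\leq3\theta_{q-1}$. For increasing $\ell$, these numbers are
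\[
\begin{array}{lll}
j=1:&\quad\delta=6,\,8,\,12,\,18,&\quad3\theta_{q-1}=0,\,6,\,6,\,6;\\[2pt]
j=\frac32:&\quad\delta=12,\,15,\,20,\,27,\,36,&\quad3\theta_{q-1}=6,\,18,\,18,\,18,\,18.
\end{array}
\]
Only $j=\ell=\frac32$ survives, with $\delta=15$. There, each generator has simple eigenvalues on $V$, taken from $0,2,6$. If $\dim V=1$, then $\delta$ is even. If $\dim V\geq2$, each mean is at most $4$, so $\delta\leq12$. Both are impossible, and we have proved:

\begin{thm}\label{th:equal}
If the three spins all equal $1$ or all equal $\frac32$, then $\overline\phi$ is an isomorphism.
\end{thm}

\subsection{Connections with the Brauer algebra}

The Brauer algebra $B_3(3)$ has dimension $15$ and generators $s_1,s_2,e_1,e_2$. It acts on $(\CC^3)^{\otimes3}=[2]^{\otimes3}$ and commutes with the orthogonal group \cite{Brauer}. In this action $s_i$ flips the factors $i$ and $i+1$, and $e_i$ is three times the projector of these two factors onto spin $0$.

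\begin{coro}
There is an isomorphism $\Rb(2,2,2)\cong B_3(3)$ under which $A\mapsto2(s_1-e_1)+4$ and $B\mapsto2(s_2-e_2)+4$.
\end{coro}

\begin{proof}
On the components of spin $0$, $1$, $2$ of $[2]\otimes[2]$, the pair $(s_i,e_i)$ takes the values $(1,3)$, $(-1,0)$, $(1,0)$. So $2(s_i-e_i)+4$ acts as $K_{i,i+1}$. By the observation in Subsection \ref{sec:TL}, the map $B_3(3)\to\cC_{111}$ is onto. It is bijective because $\dim\cC_{111}=1+9+4+1=15$. Theorem \ref{th:equal} completes the proof.
\end{proof}

\section{Quotiented Racah algebra $\Rb(20,20,20)$ and $\cC_{444}$}\label{sec:counter}

For $j=\ell=\frac32$, a one-dimensional module was ruled out above by parity. For larger spins such modules do occur.

\begin{thm}
Let $\ell\geq5$ be an integer with $\ell\not\equiv1\pmod3$, and let $j=\frac16\ell(\ell+1)-1$. For $j_1=j_2=j_3=j$, the algebras $\Rb$ and $\cC_{jjj}$ are not isomorphic. In particular, Conjecture 2.1 of \cite{CPV} is false for the spins $(4,4,4)$.
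\end{thm}

\begin{proof}
The number $j$ is an integer, and $\ell\leq j+1\leq2j$. So $(j,\ell)$ and $(j+1,\ell)$ are both edges, and $d_\ell\geq2$. Put $t=\theta_{j+1}$, and assign the numbers $A=B=t$ and $C=\theta_\ell$. Since $\theta_\ell=6(j+1)=3(\theta_{j+1}-\theta_j)$, we get $\delta=3t$ and $D=t$.

The $\alpha_a$ are equal, so both Racah relations reduce to $0=-2t^2-4t^2+6t^2$. The equations \eqref{eq:char} hold because $(j+1,\ell)$ is an edge. Hence $\cR_\ell$ has a one-dimensional module, whereas the matrix algebra $\End(W_\ell)$ has none. The surjection $\overline\phi$ is therefore not injective, and $\dim\Rb>\dim\cC_{jjj}$.
\end{proof}

For the spins $(4,4,4)$, the extra module is simply $A=B=C=30$.

\section{Conclusion and perspectives}\label{sec:concl}

Theorem \ref{th:main} has been derived from a divisibility argument and one lemma on eigenvectors, and the restriction on the spins in its second part cannot be removed altogether. We have not determined all the triples for which $\overline\phi$ is injective, and we do not claim that $(4,4,4)$ is the smallest exception.

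It is also natural to ask which relations should be added in general. The Racah algebra has a Casimir element of its own, whose value in $U(\su)^{\otimes3}$ is known \cite{CGPV}. A relation fixing the analogous element is part of the first conjecture of \cite{CVZ}, and our counterexample does not bear on that conjecture. Whether this one relation is enough to repair the presentation for all spins is not decided here.

\end{document}
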